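\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pe}{\partial_\eta}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Dilatant boundary layers without monotonicity]{\bf Well-Posedness of the Unsteady Boundary Layer System for Dilatant Power-Law Fluids without Monotonicity}
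\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional unsteady boundary layer system for a power-law fluid with exponent $n\ge3$ is locally well-posed for general data of finite smoothness. No monotonicity, analyticity or Gevrey regularity is assumed: away from the wall, the shear may vanish and change sign arbitrarily. This is in contrast with the Prandtl system, which is ill-posed near non-monotone profiles. For $1<n<3$ the same conclusion holds if $|\py u_0|^{n-1}$ is sufficiently smooth. The exponent $3$ is sharp. For $1<n<3$, a single nondegenerate critical point rules out classical solutions, and an analytic shear profile develops at once a linear instability with infinite loss of derivatives. The proof replaces the Crocco transformation by a change of variables that remains valid across the zeros of the shear and still leads to one scalar parabolic equation. The results answer Open Problem~11 of Oleinik and Samokhin, locally in time, beyond the monotone class.
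\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the unsteady boundary layer of a power-law fluid over a flat wall. In $\Om=\T\times\R_+$, the velocity $(u,v)$ obeys
\begin{equation}\label{BL}
\left\{\begin{array}{l}
\pt u+u\px u+v\py u-\py(|\py u|^{n-1}\py u)+\px p=0,\\
\px u+\py v=0,\\
u|_{t=0}=u_0,\\
u|_{y=0}=v|_{y=0}=0,\quad \lim\limits_{y\to\infty}u=U.
\end{array}\right.
\end{equation}
The outer velocity $U(t,x)$ is given, and it fixes the pressure gradient through Bernoulli's law
\begin{equation}\label{Bern}
\pt U+U\px U+\px p=0 .
\end{equation}
For $n=1$ this is the Prandtl system. We consider dilatant fluids, $n>1$, and write $\om=\py u$ and $\om_0=\py u_0$.

For $n=1$, the theory in finite regularity rests on the monotonicity condition $\om>0$. Under this condition, local solutions were constructed by Oleinik with the Crocco transformation \cite{OS}, and later by energy methods in \cite{AWXY,MW}. Global solutions for a favourable pressure are obtained in \cite{XZ,JLY}. Zhu and Wang \cite{ZhW} recently allowed a nondecreasing profile to have a degenerate critical point. Near a profile with a nondegenerate critical point, G\'erard-Varet and Dormy \cite{GD} found perturbations of frequency $\xi$ that grow like $e^{c\sqrt\xi\,t}$; see \cite{GN} for nonlinear consequences. Accordingly, non-monotone data have been treated in analytic or Gevrey classes \cite{SC,KMVW,GM,DG}. In some other models an additional field takes the place of monotonicity, for instance a magnetic field \cite{LXY} or an elastic stress \cite{RW}.

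Much less is known for shear-dependent viscosities. Pseudoplastic fluids are studied in \cite[Chapter 8]{OS} and \cite{WT}, and Ladyzhenskaya fluids in \cite{BSC}. Existence and uniqueness for the unsteady dilatant system is Open Problem~11 in \cite[p.~502]{OS}. Said \cite{Said} treated $n=2$, and Zhang and Wu \cite{ZW} proved local well-posedness for every $n>1$ when $\om_0$ is positive and comparable to a negative power of $1+y$. All these results concern monotone flows. The problem of Oleinik and Samokhin has no such restriction, but the Newtonian theory suggests that it cannot be removed in finite regularity.

In this paper we show that it can be removed entirely when $n\geq3$, and that the value $3$ is sharp. Set
$$k:=\max\Big\{1,\frac2{n-1}\Big\}.$$
A \emph{classical solution} is a function $u\in C^1([0,T]\times\overline\Om)$, with $\py^2u$ continuous, that satisfies \eqref{BL} pointwise with $v=-\int_0^y\px u\,dz$. We call it \emph{admissible} if $u$, $\px u$ and $\om$ are bounded and $|\om|^{1/k}$ is Lipschitz in $y$, uniformly in $(t,x)$. For $n\ge3$ the last condition just says that $\py^2u$ is bounded.

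Our assumptions on the data involve a constant $M\ge1$, which may be large:
\begin{itemize}
\item[(H1)] $\|u_0\|_{C^7_b}+\|(1+y)\om_0\|_{L^\infty}+\|U\|_{C^8([0,1]\times\T)}\le M$, and $u_0\to U(0,\cdot)$ as $y\to\infty$.
\item[(H2)] On $y=0$ we have $u_0=0$, $|\om_0|\ge1/M$ and $\py(|\om_0|^{n-1}\om_0)=\px p(0,\cdot)$.
\item[(H3)] If $n<3$, then $\big\||\om_0|^{n-1}\big\|_{C^5_b}\le M$. Nothing is required if $n\geq3$.
\end{itemize}

\begin{Theorem}[Well-posedness without monotonicity]\label{main}
Let $n>1$ and assume {\rm(H1)--(H3)}. There is $T=T(n,M)>0$ such that \eqref{BL} has an admissible classical solution on $[0,T]$. It is the only such solution on any interval $[0,T']$ with $T'\le T$. Moreover, there are $\vartheta=\vartheta(n)>0$ and $C=C(n,M)$ such that the solutions for any two sets of data satisfying {\rm(H1)--(H3)} obey
\begin{equation}\label{stab}
\|u^1-u^2\|_{L^\infty([0,T]\times\Om)}\le C\big(\|u_0^1-u_0^2\|_{L^\infty}+\|U^1-U^2\|_{L^\infty}\big)^\vartheta .
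\end{equation}
\end{Theorem}

For $n<3$, some restriction on the critical points is necessary.

\begin{Theorem}[Non-existence for $n<3$]\label{nonex}
Let $1<n<3$. Suppose that $\py u_0=0$ and $\py^2u_0\ne0$ at some interior point of $\Om$. Then \eqref{BL} has no classical solution, admissible or not, on any interval $[0,T]$.
\end{Theorem}

This is more than a loss of smoothness in $y$. Let $u^s(t,y)$ be the weak shear flow with $\px p=0$ and initial profile $\sin y$, and let $\om^s=\py u^s$. A perturbation $e^{i\xi x}f(t,y)$ satisfies the linearized equation
\begin{equation}\label{lin}
\pt f+i\xi u^sf-i\xi\om^s\int_0^yf\,dz=\py\big(n|\om^s|^{n-1}\py f\big).
\end{equation}

\begin{Theorem}[Linear instability]\label{inst}
For each $n>1$ there is $T^*\in[0,\infty)$, with $T^*=0$ if $n<3$, such that the following holds. Let $T^*<t_1<t_2$, and let $f_0\in C_c^\infty(0,\pi)$ equal $1$ near $\pi/2$. If $f_\xi$ are any weak solutions of \eqref{lin} on $[t_1,t_2]\times(0,\pi)$ with $f_\xi(t_1)=f_0$, then
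$$\lim_{\xi\to+\infty}\xi^{-N}\sup_{t_1\le t\le t_2}\|f_\xi(t)\|_{L^2(0,\pi)}=\infty\qquad\text{for every }N.$$
\end{Theorem}

\begin{Remark}
For $n\ge3$, Theorem~\ref{main} puts no condition on the zero set of $\om_0$ inside $\Om$. It covers wall jets, reversed flow, degenerate critical points and layers of finite thickness, and $U$ and $\px p$ may have any sign. Where $\px p\neq0$, the wall shear cannot vanish for any classical solution, so there the lower bound in (H2) is already forced by the compatibility condition. We have not tried to minimize the number of derivatives.
\end{Remark}

\begin{Remark}
Condition (H3) holds if $|\px^i\py^j\om_0|\le C\om_0$ for $i+j\le5$. This includes smooth monotone profiles with the algebraic decay considered in \cite{ZW}. It also holds if $\om_0=g^j$ with $g\in C_b^5$ and $j$ an odd integer larger than $5/(n-1)$. Thus, for every $n>1$, Theorem~\ref{main} applies to non-monotone data with arbitrarily complicated critical sets.
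\end{Remark}

\begin{Remark}
The threshold comes from the waiting time phenomenon for the porous medium equation \cite{ACK,Vaz}. A zero of $\om$ of order at least $2/(n-1)$ feels no viscous force for a while, and a simple zero has this order exactly when $n\ge3$. Once a viscous force acts at a critical point, an instability of the type found in \cite{GD} sets in. The profile in Theorem~\ref{inst} has no limit at infinity, but only the strip $0<y<\pi$ enters the statement. We make no claim about weak solutions of the nonlinear problem for $n<3$.
\end{Remark}

Section~\ref{prel} reduces \eqref{BL} to a scalar equation. Section~\ref{apriori} contains uniform estimates for a regularization of that equation. Theorem~\ref{main} is proved in Section~\ref{exun}, and Theorems~\ref{nonex} and~\ref{inst} in Section~\ref{sharp}.

\section{Preliminaries}\label{prel}
From now on the subscripts $t,x,y,\eta$ denote derivatives, $\nabla=(\px,\pe)$, and $A\asymp B$ means $cB\le A\le CB$. Unless stated otherwise, the constants $c,C>0$ depend only on $n$ and $M$. The time $T\le1$ will be reduced finitely many times.

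Two features of \eqref{BL} have to be dealt with.
\begin{itemize}
\item \emph{Loss of a tangential derivative in $v\om$.} The Crocco transformation and the good unknown of \cite{AWXY,MW} both remove it by dividing by $\om$, which we cannot do.
\item \emph{Degeneracy of the diffusion.} The viscosity vanishes on the unknown set $\{\om=0\}$.
\end{itemize}
We use the second feature to overcome the first, because the viscous force is itself divisible by $\om$. Put
$$V:=\frac n{n-1}\py|\om|^{n-1}\ \text{ where }\om\ne0,\qquad V:=0\ \text{ where }\om=0.$$
Then $\py(|\om|^{n-1}\om)=V\om$, and the momentum equation becomes
\begin{equation}\label{transport}
u_t+uu_x+(v-V)u_y+p_x=0 .
\end{equation}
Since $k(n-1)\ge2$, every admissible solution satisfies
\begin{equation}\label{Vbound}
|V|\le C|\om|^{1/k},
\end{equation}
with $C$ depending on the solution. In particular $V$ is continuous.

Along an integral curve of $(u,v-V)$ we have $\ddot x=-p_x(t,x)$. So the horizontal motion is known in advance and only the height is unknown. This suggests looking for $u$ as a vertical deformation of a known profile. The field $-V$ is the Darcy velocity of the porous medium equation, and our construction combines the Lagrangian coordinates used for that equation \cite{GMS} with the Lagrangian description of boundary layers \cite{VS,HH}.

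\subsection{The reference profile}
Let $X(t,x_0,\eta)$ solve $X_{tt}=-p_x(t,X)$, with $X=x_0$ and $X_t=u_0(x_0,\eta)$ at $t=0$. For small $T$ we have $\frac12\le\partial_{x_0}X\le2$, so we may define
$$W^\circ(t,X,\eta):=X_t,\qquad K(t,X,\eta):=\partial_{x_0}X .$$
For each $\eta$, the function $W^\circ$ solves the same equation \eqref{Bern} as $U$. Hence $W^\circ\to U$ as $\eta\to\infty$.

Fix $\eta_0=\eta_0(M)>0$ such that $|\om_0|\ge1/(2M)$ for $y\le4\eta_0$. Let $0\le\chi(\eta)\le1$ be a smooth cutoff, equal to $1$ for $\eta\le\eta_0$ and to $0$ for $\eta\ge2\eta_0$. Set
$$W:=\chi u_0+(1-\chi)W^\circ,\qquad m:=W_\eta,\qquad \D:=\pt+W\px .$$
Then $W|_{t=0}=u_0$ and $W|_{\eta=0}=0$. For small $T$ we have $|m|\ge1/(4M)$ when $\eta\le4\eta_0$. Therefore
\begin{equation}\label{Weq}
\D W+p_x=\beta m
\end{equation}
for a function $\beta$ that vanishes for $\eta\ge2\eta_0$. The norms of $W$ in $C^7_b$ and of $K,\beta$ in $C_b^6$ are at most $C$. For $\eta\ge2\eta_0$,
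\begin{equation}\label{meq}
\D m=-W_xm,\quad \D m_\eta=-W_xm_\eta-2mm_x,\quad \D K=W_xK,\quad m=\frac{\om_0(x_0,\eta)}K .
\end{equation}
In particular $|m|\le C/(1+\eta)$. Put
$$a:=|m|^{n-1},\qquad b:=\frac n{n-1}a_\eta .$$
We distinguish two cases throughout.

\emph{Case A: $n\le3$.} Here $\|a\|_{C^5_b}\le C$, by (H3) and \eqref{meq} if $n<3$, and because $a=m^2$ if $n=3$.

\emph{Case B: $n>3$.} Here $a$ need not be much better than $C^2$.

In both cases
\begin{equation}\label{glaeser}
|\nabla a|\le C\sqrt a,\qquad \sqrt a\le C|m|^{1/k},\qquad |m|^{1/k}\text{ is Lipschitz in }(x,\eta).
\end{equation}
This is immediate in Case B. In Case A it follows from Taylor's formula for the nonnegative function $a$, which is bounded below near the wall.

\subsection{Reduction to a scalar equation}
We seek a height function $Y(t,x,\eta)$, increasing in $\eta$ and vanishing at $\eta=0$, such that
\begin{equation}\label{ansatz}
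u(t,x,Y(t,x,\eta))=W(t,x,\eta).
\end{equation}
The choice $W=\eta U$ would give the Crocco variables. Our $W$ is not monotone in $\eta$. Write
$$J:=Y_\eta,\qquad \Psi:=\int_0^Yu\,dy,\qquad Q:=V-\beta J,$$
where functions of $(t,x,y)$ are evaluated at $y=Y$.

\begin{Lemma}\label{ident}
Let $u\in C^1$ with $u_{yy}$ continuous, and let $v=-\int_0^yu_x\,dz$. Wherever $Y$ is $C^1$ and \eqref{ansatz} holds, we have $\om J=m$ and
\begin{equation}\label{identity}
u_t+uu_x+(v-V)u_y+p_x=-\om\,(Y_t+\Psi_x+Q).
\end{equation}
\end{Lemma}
\begin{proof}
Apply $\pe$ and $\D$ to \eqref{ansatz}. By \eqref{Weq}, this gives $\om J=m$ and $u_t+uu_x+p_x=\beta\om J-\om(Y_t+WY_x)$. It remains to use $\Psi_x=WY_x-v$.
\end{proof}

Where $m\ne0$, the relation $\om=m/J$ gives $V=a(J^{-n})_\eta+bJ^{-n}$. Since $\Psi_\eta=WJ$, we are led to the problem
\begin{equation}\label{Jeq}
\left\{\begin{array}{l}
J_t+(WJ)_x+Q_\eta=0,\qquad Q=a(J^{-n})_\eta+bJ^{-n}-\beta J,\\
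Q|_{\eta=0}=0,\qquad J|_{t=0}=1 .
\end{array}\right.
\end{equation}
This equation is local and scalar, and its degeneracy set is prescribed.

The boundary condition becomes linear in the unknown $\Ga:=J^{-n-1}$. Indeed $Q=J\Pi$ with $\Pi=\frac n{n+1}a\Ga_\eta+b\Ga-\beta$, and the equation in \eqref{Jeq} reads $\D\Ga=(n+1)\Ga(W_x+\Pi_\eta)-\Ga_\eta\Pi$. Written out, this is
\begin{equation}\label{Geq}
\D\Ga=na\Ga\Ga_{\eta\eta}-\frac n{n+1}a\Ga_\eta^2+n(a_\eta+b)\Ga\Ga_\eta+(n+1)b_\eta\Ga^2+\beta\Ga_\eta+(n+1)(W_x-\beta_\eta)\Ga .
\end{equation}
Let $\gamma(t,x):=\frac{n+1}n\frac{\beta-b}a\big|_{\eta=0}$. By (H2), $\gamma(0,x)=0$. We set
$$\Ga=\Ga^0+\Ga^1q,\qquad \Ga^0:=\chi(1+\eta\gamma)+(1-\chi)K^{n+1},\qquad \Ga^1:=\chi|m|^{-n-1}+1-\chi .$$
Both $\Ga^0$ and $\Ga^1$ are bounded in $C^5_b$. We have $\Ga^1\asymp1$, and $\frac34\le\Ga^0\le\frac54$ for small $T$. On the wall, $\frac n{n+1}a\Ga^0_\eta+b\Ga^0=\beta$ and $\frac n{n+1}a\Ga^1_\eta+b\Ga^1=0$. So the side conditions in \eqref{Jeq} become
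\begin{equation}\label{side}
q_\eta|_{\eta=0}=0,\qquad q|_{t=0}=0 .
\end{equation}

\subsection{Two calculus lemmas}
The next two lemmas are needed only for uniqueness.

\begin{Lemma}\label{osc}
Let $u\in C^1(\overline\Om)$, with $u_x$ bounded and $|\om|^{1/k}$ uniformly Lipschitz in $y$. If $x$ and $u$ oscillate by at most $R^{k+1}$ on a connected set $S$, then $|\om|^{1/k}$ oscillates by at most $CR$ on $S$. Here $C$ depends only on $k$ and the two bounds.
\end{Lemma}
\begin{proof}
Let $C_0$ be large. We may assume that $\lambda:=|\om(x_1,y_1)|^{1/k}\ge C_0R$ for some $(x_1,y_1)\in S$. On the segment $x=x_1$, $|y-y_1|\le2R$, we have $|\om|^{1/k}=\lambda+O(R)\ge\lambda/2$. Hence, for $|x-x_1|\le R^{k+1}$ and $y=y_1\pm R\ge0$,
$$|u(x,y)-u(x_1,y_1)|\ge R(\lambda/2)^k-CR^{k+1}>R^{k+1}.$$
By connectedness, $S\subset\{|y-y_1|<R\}$.

Let $(x,y)\in S$. The values of $R^{-1}\big(u(\cdot,y+R)-u(\cdot,y)\big)$ at $x$ and at $x_1$ differ by $O(R^k)$. Each is a value of $\om$ at a height within $R$ of $y$. Since $\big||s|^{1/k}-|s'|^{1/k}\big|\le|s-s'|^{1/k}$, we get $|\om(x,y)|^{1/k}=\lambda+O(R)$.
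\end{proof}

\begin{Lemma}\label{env}
Let $F(x,y)$ be $C^1$, with $F_y$ Lipschitz in $x$. Let $Y(x)$ be continuous, with $F_y(x,Y(x))=0$. Then $\frac d{dx}F(x,Y(x))=F_x(x,Y(x))$.
\end{Lemma}
\begin{proof}
Every $y$ between $Y(x)$ and $Y(x')$ equals $Y(x'')$ for some $x''$ between $x$ and $x'$. Thus $|F_y(x,y)|=|F_y(x,y)-F_y(x'',y)|\le C|x-x'|$. It follows that $F(x,Y(x'))-F(x,Y(x))=o(|x-x'|)$, and the claim follows.
\end{proof}

\section{A Priori Estimates}\label{apriori}
For $0<\ep\le1$ let $\rho:=(m^2+\ep^2)^{1/2}$, and put
$$a_\ep:=a+\ep^2\ \text{ in Case A},\qquad a_\ep:=\rho^{n-1}\ \text{ in Case B},\qquad b_\ep:=\frac n{n-1}\pe a_\ep .$$
We replace $a,b$ by $a_\ep,b_\ep$ in \eqref{Geq} and add $\ep^2\Ga^1q_{xx}$ to its right-hand side. The functions $\Ga^0,\Ga^1$ and the conditions \eqref{side} are unchanged. After division by $\Ga^1$ we obtain
\begin{equation}\label{qeq}
\D q-\ep^2q_{xx}=\sA q_{\eta\eta}+\sB q_\eta+\sC,
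\end{equation}
where
$$\sA=na_\ep\Ga,\qquad \sB=\mathsf b_0+\mathsf b_1q+\mathsf b_2q_\eta,\qquad \sC=\mathsf c_0+\mathsf c_1q+\mathsf c_2q^2 .$$
The $\mathsf b_i$ and $\mathsf c_i$ are known functions of $(t,x,\eta)$. For $\eta\le3\eta_0$ they are bounded in $C^3$ uniformly in $\ep$, and $a_\ep\asymp1$ there. For $\eta\ge2\eta_0$ we have $\Ga^1=1$, $\beta=0$ and $\D\Ga^0=(n+1)W_x\Ga^0$. Hence \eqref{Geq} shows that, in this region,
\begin{equation}\label{struct}
\begin{aligned}
&\mathsf b_2=-\tfrac n{n+1}a_\ep,\qquad \mathsf b_0,\ \mathsf b_1\in\operatorname{span}\{a_\ep,\pe a_\ep\},\\
&\mathsf c_0,\ \ \mathsf c_1-(n+1)W_x,\ \ \mathsf c_2\in\operatorname{span}\{a_\ep,\pe a_\ep,\pe^2a_\ep\},
\end{aligned}
\end{equation}
where the coefficients of the linear combinations are polynomials in $\Ga^0,\Ga^0_\eta,\Ga^0_{\eta\eta}$.

For fixed $\ep$, \eqref{qeq} with \eqref{side} is a quasilinear Neumann problem with $C^3_b$ coefficients. It is uniformly parabolic as long as $\Ga\ge\frac12$. By the Schauder theory \cite[Chapter IV]{LSU} and a contraction argument, it has a local solution in $C^{5/2,5/4}$, uniformly on $\overline\Om$. This solution is of class $C^{9/2,9/4}$ up to the wall for $t>0$. It continues as long as $\Ga\ge\frac12$ and $\|q\|_{C^2_b}$ stays bounded.

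We estimate it by Bernstein's method, following the classical treatment of degenerate parabolic equations \cite{OR}. In Case B, weights are needed to compensate for the limited smoothness of $a$.

\subsection{The weights}
In Case A let $\ell=w=1$. In Case B let
$$\ell:=\chi+(1-\chi)\rho,\qquad w:=\chi+(1-\chi)\rho^{n-3}(m_\eta^2+\rho).$$
In both cases put $g_j:=w\ell^{-j}$.

\begin{Lemma}\label{weights}
For $i,j\in\{0,1,2\}$, uniformly in $\ep$,
\begin{gather}
\ep+\sqrt{a_\ep}\le C\ell,\qquad \ell+w\le C,\qquad |\D g_j|\le Cg_j,\qquad |\nabla^ig_j|\le Cg_j\ell^{-i},\label{w1}\\
|\nabla a_\ep|\le C\sqrt{a_\ep},\qquad |\nabla^2a_\ep|\le C,\qquad |\nabla^3a_\ep|\le C\ell^{-1},\qquad |\nabla^j\pe^ia_\ep|\le Cg_j .\label{w2}
\end{gather}
\end{Lemma}
\begin{proof}
Case A follows from \eqref{glaeser}. In Case B it suffices to consider $\eta\ge2\eta_0$, because $\ell,w,\rho\asymp1$ elsewhere. By \eqref{meq}, each of the functions $f=\rho$ and $f=m_\eta^2+\rho$ satisfies $|\D f|\le Cf$. Each also satisfies $|\nabla^if|\le C\rho^{1-i}\le Cf\rho^{-i}$ for $i=1,2$. This gives \eqref{w1}.

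Write $a_\ep=\mathfrak a(m)$, so that $|\mathfrak a^{(l)}(m)|\le C\rho^{n-1-l}$ and $|\nabla^la_\ep|\le C\rho^{n-1-l}$ for $l\le4$. As $n>3$, this gives all of \eqref{w2} except the last bound with $i=2$. For that bound use
$$\pe^2a_\ep=\mathfrak a''(m)m_\eta^2+\mathfrak a'(m)m_{\eta\eta}.$$
If all $j$ derivatives fall on $\mathfrak a''(m)$, the resulting term is $O(\rho^{n-3-j}m_\eta^2)$. Every other term is $O(\rho^{n-2-j})$.
\end{proof}

\subsection{Weighted estimates up to second order}
\begin{Proposition}\label{bern}
There is $T=T(n,M)>0$ such that, for every $\ep\in(0,1]$, the solution $q=q_\ep$ exists on $[0,T]$ and satisfies
\begin{equation}\label{qbound}
\tfrac12\le\Ga\le\tfrac32,\qquad |\nabla^jq|\le Cg_j\quad(j=0,1,2).
\end{equation}
\end{Proposition}
\begin{proof}
For $|\alpha|\le2$ let $Z_\alpha:=\nabla^\alpha q/g_{|\alpha|}$, and let $P:=|Z|^2$. Choose $\sigma\in(0,1]$ so that $P\le\sigma^2$ implies $|\Ga^1q|\le\frac14$. Initially $P=0$. It suffices to show that, for a suitable $T$, the bound $P\le\sigma^2$ on $[0,T']\subset[0,T]$ improves to $P\le\sigma^2/2$.

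Assume $P\le\sigma^2$. Then \eqref{qbound} holds, and $|\nabla^j\Ga|\le C\ell^{-j}$ for $j\le2$. By \eqref{struct} and Lemma~\ref{weights}, the total derivatives of the coefficients satisfy
\begin{equation}\label{coef}
\begin{gathered}
\sA\asymp a_\ep,\qquad |\nabla\sA|+|\sB|\le C\sqrt{a_\ep},\qquad |\nabla^2\sA|+|\nabla\sB|\le C,\\
|\nabla^2\sB|\le C\ell^{-1}+Ca_\ep|\nabla^2q_\eta|,\qquad |\nabla^j\sC|\le Cg_j .
\end{gathered}
\end{equation}

\emph{Interior estimate.} Let $L:=\D-\sA\pe^2-\ep^2\px^2$. For $|\alpha|=j$,
$$L\nabla^\alpha q=-[\nabla^\alpha,W]q_x+[\nabla^\alpha,\sA]q_{\eta\eta}+\nabla^\alpha(\sB q_\eta)+\nabla^\alpha\sC .$$
We insert \eqref{coef} and use $g_1\le Cg_2$, $g_1/\ell=g_2$ and $\sqrt{a_\ep}\,g_1\le C$. The result is
$$|L\nabla^\alpha q|\le Cg_j+C\sqrt{a_\ep}\,|\nabla^jq_\eta| .$$
With $g=g_j$ we also have
$$L(gZ_\alpha)=gLZ_\alpha+Z_\alpha Lg-2\sA g_\eta\pe Z_\alpha-2\ep^2g_x\px Z_\alpha .$$
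By \eqref{w1}, $|Lg|\le Cg$ and $(\sqrt{a_\ep}+\ep)|\nabla g|\le Cg$. Hence $|LZ|\le C+C\sqrt{a_\ep}|Z_\eta|+C\ep|Z_x|$, and
$$LP=2Z\cdot LZ-2\sA|Z_\eta|^2-2\ep^2|Z_x|^2\le C .$$

\emph{Boundary estimate.} Near the wall $g_j=1$. On the wall $q_\eta=q_{x\eta}=q_{xx\eta}=q_{t\eta}=0$, so $P_\eta=2q_{\eta\eta}q_{\eta\eta\eta}$ there. Differentiating \eqref{qeq} in $\eta$ gives
$$\sA q_{\eta\eta\eta}=mq_x-(\sA_\eta+\sB)q_{\eta\eta}-\sC_\eta\qquad\text{on }\eta=0 .$$
Since $\sA\ge c$ on the wall, $|P_\eta|\le C_1$ there.

\emph{Conclusion.} For $\theta\in(0,1]$ let $\overline P:=2C_1\theta e^{-\eta/\theta}+C_2t/\theta$. If $C_2$ is large, independently of $\theta$, then $L(P-\overline P)\le0$. Moreover $(P-\overline P)_\eta>0$ on the wall. The maximum principle for bounded solutions gives $P\le2C_1\theta+C_2T/\theta$. We choose first $\theta$ and then $T$ small.
\end{proof}

\subsection{Comparison of two regularized solutions}
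Let $\vartheta_0:=1$ in Case A and $\vartheta_0:=\min\{1,n-3\}$ in Case B.

\begin{Proposition}\label{diff}
Consider two sets of data satisfying {\rm(H1)--(H3)}. Suppose that the corresponding functions $W,\beta,\Ga^0,\Ga^1$, and in Case A also $a$, differ by at most $\ep$ in $C^3_b$. Let $q_1,q_2$ be the regularized solutions with parameters $\ep_1,\ep_2\in[\ep/2,\ep]$. Then $|q_1-q_2|\le C\ep^{\vartheta_0}$ on $[0,T]\times\Om$.
\end{Proposition}
\begin{proof}
The two functions $\rho$ are comparable, and so are the two weights $\ell$. Insert $q_2$ into the equation for $q_1$, and call the residual $r$. In Case A, clearly $|r|\le C\ep$. In Case B, the two functions $\pe^ja_\ep$ differ by at most $C\ep\rho^{n-2-j}$ for $j\le2$, and $|\nabla^jq_2|\le C\rho^{n-3-j}$ by \eqref{qbound}. Together with \eqref{struct}, this gives
$$|r|\le C\ep(1+\rho^{n-4})+C\ep^2\rho^{n-5}\le C\ep^{\vartheta_0}.$$
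The difference $\bar q=q_1-q_2$ satisfies \eqref{side} and a linear equation $L\bar q=B\bar q_\eta+B'\bar q-r$, with the operator $L$ of $q_1$. The coefficients $B$ and $B'$ are uniformly bounded, because $a_\ep|\nabla^2q_i|+\sqrt{a_\ep}|\nabla q_i|\le C$. The maximum principle concludes the proof.
\end{proof}

\section{Local-in-time existence and uniqueness}\label{exun}
\subsection{Passage to the limit}
Apply Proposition~\ref{diff} with identical data and sum over dyadic values of $\ep$. We find that $q_\ep$ converges uniformly to some $q$, with
\begin{equation}\label{rate}
|q_\ep-q|\le C\ep^{\vartheta_0}.
\end{equation}
Let $J_\ep:=(\Ga^0+\Ga^1q_\ep)^{-1/(n+1)}\asymp1$, and let $J$ be its limit. Define $Q_\ep$ as in \eqref{Jeq}, with $a_\ep,b_\ep,J_\ep$ in place of $a,b,J$. Then
\begin{equation}\label{Jeps}
\pt J_\ep+(WJ_\ep)_x+\pe Q_\ep=O(\ep^2g_2),
\end{equation}
and the right-hand side tends to zero uniformly. Also $Q_\ep|_{\eta=0}\to0$.

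In Case A, interpolation between \eqref{rate} and \eqref{qbound} shows that $\nabla J_\ep$ converges uniformly. In Case B, it shows that $\nabla J_\ep$ converges locally uniformly on $\{m\ne0\}$. Near $\{m=0\}$ we have $\rho|\nabla J_\ep|\le C(\rho+\rho^{n-3})$. So, in both cases, $m\nabla J_\ep$ and $Q_\ep$ are uniformly bounded and converge locally uniformly on $[0,T]\times\overline\Om$. The limit $Q$ is continuous and vanishes on the wall. It is given by \eqref{Jeq} where $m\ne0$, and
\begin{equation}\label{Qbound}
|Q|\le C|m|^{1/k},\qquad \sqrt a\,|J_\eta|\le C\ \text{ on }\{m\ne0\}.
\end{equation}

Next we show that $\px J_\ep$ converges in $L^1_\eta(0,N)$, uniformly in $(t,x)$, for each $N$. Only Case B needs an argument. Let
$$G(s):=\int_0^s(z^2+\ep^2)^{(n-4)/2}\,1_{\{|z|<\lambda\}}\,dz,\qquad\text{so that}\quad |G|\le C(\lambda+\ep)^{n-3}.$$
An integration by parts gives
$$\int_0^N\rho^{n-4}m_\eta^2\,1_{\{|m|<\lambda\}}\,d\eta=\Big[G(m)m_\eta\Big]_0^N-\int_0^NG(m)m_{\eta\eta}\,d\eta .$$
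Therefore
$$\int_0^N|\px q_\ep|\,1_{\{|m|<\lambda\}}\,d\eta\le C(1+N)(\lambda+\ep)^{n-3}.$$
Taking $\lambda$ small proves the convergence. Taking $\lambda>\sup|m|$ shows that $\int_0^N|\px J_\ep|\,d\eta\le C(1+N)$.

Define $Y:=\int_0^\eta J\,d\eta'$ and $\Psi:=\int_0^\eta WJ\,d\eta'$. By the last paragraph, $Y_x$ and $\Psi_x$ are continuous and $|Y_x|\le C(1+\eta)$. Integrating \eqref{Jeps} in $\eta$ and letting $\ep\to0$, we get
\begin{equation}\label{Yeq}
Y_t+\Psi_x+Q=0 .
\end{equation}
Thus $Y\in C^1$, with $Y_\eta\asymp1$ and $Y|_{t=0}=\eta$. So \eqref{ansatz} defines a function $u\in C^1([0,T]\times\overline\Om)$, which has the required initial, wall and far-field values.

The function $\om=m/J$ has a bounded continuous derivative in $\eta$, because $m\,\pe J_\ep$ converges. Hence $u_{yy}$ is bounded and continuous. Lemma~\ref{ident} and \eqref{Yeq} give the momentum equation where $m\ne0$. They also give it where $m=0$, since the right-hand side of \eqref{identity} vanishes there. Finally, $u_x=W_x-\om Y_x$ is bounded because $|m|\le C/(1+\eta)$. For $n<3$, the function $|\om|^{1/k}=\sqrt a\,J^{-1/k}$ is Lipschitz in $y$. We have constructed an admissible classical solution.

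\subsection{Dependence on the data}
Let $d$ be the quantity in parentheses in \eqref{stab}; we may assume that it is small. By interpolation and continuous dependence for the equation of $X$, the hypothesis of Proposition~\ref{diff} holds with $\ep=Cd^{\vartheta_1}$ for some $\vartheta_1(n)>0$. With \eqref{rate}, this gives $|J^1-J^2|\le Cd^\vartheta$ for $\vartheta=\vartheta_0\vartheta_1$.

If $Y^1(t,x,\eta_1)=Y^2(t,x,\eta_2)=y$, then $\eta_i\asymp y$ and $|\eta_1-\eta_2|\le Cd^\vartheta y$. Since $|m|\le C/(1+\eta)$,
$$|u^1-u^2|(t,x,y)=|W^1(t,x,\eta_1)-W^2(t,x,\eta_2)|\le Cd^\vartheta .$$
This is \eqref{stab}.

\subsection{Uniqueness}
Mark the solution constructed above, and the associated objects, with a star. Let $u$ be any admissible classical solution with the same data. In this subsection the constants may depend on $u$. By continuity, it suffices to show that if $u=u^*$ at a time $t_0$, then $u=u^*$ on some interval $I=[t_0,t_0+\delta]$.

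The main task is to show that $u$ also has the form \eqref{ansatz}, with $J\asymp1$. The difficulty is that $v-V$ is merely continuous in $x$.

\begin{Lemma}\label{height}
For small $\delta$ there is a continuous function $Y$ on $I\times\overline\Om$ that satisfies \eqref{ansatz} and $Y(t_0)=Y^*(t_0)$. For each $(t,x)$, the map $\eta\mapsto Y$ is an increasing homeomorphism of $[0,\infty)$. For each $\eta$, \eqref{Yeq} holds in distributions in $(t,x)$, with $\Psi=\int_0^Yu\,dy$ and $Q=V-\beta Y_\eta$.
\end{Lemma}
\begin{proof}
The field $(u,v-V)$ is continuous and bounded by $C(1+y)$, so integral curves exist. We claim that they are unique, forward and backward in time, away from the wall. By \eqref{transport}, $\dot x=u$ and $\dot u=-p_x(t,x)$ along each curve. So two curves through the same point have the same $x(t)$ and carry the same value of $u$. If their heights $y_1,y_2$ differ at some time, Rolle's theorem gives a zero of $\om$ between them. Then $|\om|^{1/k}\le C|y_1-y_2|$ at both points, and \eqref{Vbound} yields
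$$|\dot y_1-\dot y_2|\le C|y_1-y_2| .$$
The claim follows from Gronwall's inequality. As usual, uniqueness implies continuous dependence on the starting point.

For $\eta\ge2\eta_0$, consider the curves issued at time $t_0$ from the graph $y=Y^*(t_0,x,\eta)$. They stay away from the wall if $\delta$ is small. Their projections are the characteristics of $W(\cdot,\cdot,\eta)$, and $u=W$ along them. So they sweep out a continuous graph $y=Y(t,x,\eta)$ on which \eqref{ansatz} holds. By backward uniqueness, different values of $\eta$ give disjoint graphs. Also $Y\to\infty$ as $\eta\to\infty$.

For $\eta\le3\eta_0$ we have $|\om|\ge c$ near $y=Y^*(t_0)$. There the implicit function theorem gives a unique solution $Y\in C^1$ of \eqref{ansatz} near $Y^*(t_0)$, with $Y_\eta\asymp1$ and $Y|_{\eta=0}=0$. By its uniqueness, the two definitions agree where both apply. This proves the first two assertions.

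For $\eta\le3\eta_0$, \eqref{Yeq} follows from Lemma~\ref{ident}. For $\eta\ge2\eta_0$, the derivative of $Y$ along the characteristics of $W$ is $v-V$. In distributions this means
$$Y_t+(WY)_x-W_xY=v-V .$$
Lemma~\ref{env}, applied to $F=yW-\int_0^yu\,dz$, gives $(WY-\Psi)_x=W_xY+v$. Combining the two identities gives $Y_t+\Psi_x+V=0$.
\end{proof}

We now regard $\om$ and $V$ as continuous functions of $(t,x,\eta)$. Where $\om\ne0$, the implicit function theorem shows that $Y$ is $C^1$ and $Y_\eta=m/\om$.

\begin{Lemma}\label{comparable}
For small $\delta$ we have $|\om|\asymp|m|$ on $I\times\overline\Om$.
\end{Lemma}
\begin{proof}
This is clear for $\eta\le3\eta_0$. Fix $\eta_*\ge3\eta_0$ and a characteristic $x(t)$ of $W(\cdot,\cdot,\eta_*)$. Let $\mu$ be the value of $|m|^{1/k}$ on it at time $t_0$. By \eqref{meq}, $|m|^{1/k}\asymp\mu$ along the whole characteristic.

Take small $r,R>0$ with $r(\mu+r)^k\le2^kR^{k+1}$, and set
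$$S(t):=\big\{(x,\eta):\ |x-x(t)|\le R^{k+1},\ \eta_*\le\eta\le\eta_*+r\big\}.$$
By \eqref{glaeser}, $|W-\dot x(t)|\le C_0R^{k+1}$ on $S(t)$. Lemma~\ref{osc}, applied to the image of $S(t)$ in the $(x,y)$ plane, gives
\begin{equation}\label{oscS}
\operatorname*{osc}_{S(t)}|\om|^{1/k}\le CR .
\end{equation}
Let $\mathcal A(t)$ be the area of this image, and let $\mathcal A_{1/2}(t)$ be the area of its part with $|x-x(t)|\le R^{k+1}/2$.

Subtract the identities \eqref{Yeq} at $\eta_*+r$ and $\eta_*$. Integrate over a trapezoid in $(t,x)$ whose sides move away from $x(t)$ with speed $C_0R^{k+1}$. The difference of the two values of $\Psi$ is the integral of $u$ between the two heights, so the lateral terms have a favourable sign. If $C_0\delta\le\frac12$, we obtain from \eqref{Vbound}, for any $t,t'\in I$ in either order,
\begin{equation}\label{area}
\mathcal A_{1/2}(t)\le\mathcal A(t')+C\delta R^{k+1}\sup_{s\in I}\sup_{S(s)}|\om|^{1/k}.
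\end{equation}

\emph{Upper bound.} Let $\lambda$ be the maximum of $|\om|^{1/k}$ along the characteristic, attained at time $t'$. Suppose that $\mu<\theta\lambda$, with $\theta$ small, and take $r=R=\theta\lambda$. By \eqref{oscS}, $|\om|^{1/k}\le2\lambda$ on every $S(s)$, and $|\om|^{1/k}\ge\lambda/2$ on $S(t')$. Since $|m|^{1/k}\le CR$ on these sets, $Y_\eta\le C\theta$ on $S(t')$. On the other hand, $Y_\eta\asymp1$ at time $t_0$. Thus \eqref{area} with $t=t_0$ gives
\begin{equation}\label{contra}
cR^{k+2}\le C\theta R^{k+2}+C\delta\theta^{-1}R^{k+2}.
\end{equation}
This is false if $\theta$ is a small constant and $\delta\le\theta^2$. Hence $|\om|\le C|m|$ everywhere.

\emph{Lower bound.} Suppose that $\mu>0$ and that $|\om|^{1/k}\le\theta\mu$ on the characteristic at some time $t$, with a new small $\theta$. Take $R=\theta\mu$ and $r=\theta^{k+1}\mu$. On every $S(s)$ we have $|m|^{1/k}\asymp\mu$, and hence $|\om|^{1/k}\le C\mu$ by the upper bound.

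At time $t$, the function $W$ changes by at least $cr\mu^k=cR^{k+1}$ between $\eta_*$ and $\eta_*+r$. By \eqref{oscS}, $|\om|\le CR^k$ on $S(t)$. So the two heights differ by at least $cR$, and $\mathcal A_{1/2}(t)\ge cR^{k+2}$. Since $\mathcal A(t_0)\le CrR^{k+1}\le C\theta R^{k+2}$, the inequality \eqref{area} gives \eqref{contra} again. This is a contradiction for small $\theta$ and $\delta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
On $\{m\ne0\}$ the function $J=m/\om\asymp1$ is continuous and is $C^1$ in $\eta$, and $Q$ is given by \eqref{Jeq}. Since $|\om|^{1/k}=|m|^{1/k}J^{-1/k}$ is Lipschitz in $y$, the bounds \eqref{Qbound} hold for $u$ as well as for $u^*$.

Let $\nu_t$ be the measure $d_\eta Y\,dx$, and write $\bar\nu=\nu-\nu^*$, $\bar Q=Q-Q^*$ and $\bar J=J-J^*$. We test \eqref{Yeq} with $\varphi_\eta$ and use $d_\eta\Psi=W\,d_\eta Y$. For $\varphi\in C^1$ with bounded support, which need not vanish on the wall, this gives
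\begin{equation}\label{weak}
\int\varphi\,d\bar\nu_t=\int_{t_0}^t\Big(\int\D\varphi\,d\bar\nu_s+\int_\Om\bar Q\varphi_\eta\,dx\,d\eta\Big)ds .
\end{equation}
Let $\zeta_\lambda:=\zeta(|m|^{1/k}/\lambda)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By \eqref{meq}, \eqref{glaeser} and \eqref{Qbound},
\begin{equation}\label{cut}
|\D\zeta_\lambda|+|\bar Q\,\pe\zeta_\lambda|\le C\,1_{\{\lambda\le|m|^{1/k}\le2\lambda\}} .
\end{equation}
The right-hand side tends to zero pointwise as $\lambda\to0$. It is supported in $\{m\ne0\}$, where $\bar\nu$ has a bounded density.

First use $\varphi\zeta_\lambda$ in \eqref{weak}, where $\D\varphi=0$ and $\varphi(t)$ is arbitrary. Letting $\lambda\to0$ shows that $\bar\nu_t$ vanishes on $\{m=0\}$.

Next let $\varphi=e^{-\eta}(1-\zeta_\lambda)$. From \eqref{weak} we obtain
$$\frac12\int_\Om\bar J^2\varphi\Big|_t=\int_{t_0}^t\!\!\int_\Om\Big[\frac12\bar J^2(\D\varphi-W_x\varphi)+\bar Q\,(\bar J\varphi)_\eta\Big].$$
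This identity is justified by mollifying in $(t,x)$ and using Friedrichs' commutator lemma, since $\bar J_\eta$ is locally bounded on $\{m\neq0\}$. By \eqref{Qbound} and $|b|+|\beta|\le C\sqrt a$,
$$\bar Q=-nJ^{-n-1}a\bar J_\eta+O(\sqrt a\,|\bar J|).$$
Hence $\bar Q\bar J_\eta+|\bar Q\bar J|\le C\bar J^2$. The terms with derivatives of $\zeta_\lambda$ disappear as $\lambda\to0$, by \eqref{cut}. We are left with
$$\int_{\{m\ne0\}}\bar J^2e^{-\eta}\Big|_t\le C\int_{t_0}^t\int_{\{m\ne0\}}\bar J^2e^{-\eta}.$$
Thus $\bar J=0$ on $\{m\ne0\}$, and so $\bar\nu=0$. It follows that $Y=Y^*$, and $u=u^*$ on $I$ by \eqref{ansatz}.
\end{proof}

\section{Sharpness of the exponent}\label{sharp}
In this section the constants may depend on the flow under consideration.

\subsection{Proof of Theorem~\ref{nonex}}
Suppose that a classical solution exists. In a small box around the given point, and for small times, $|u_{yy}|\asymp1$ and $u(t,x,\cdot)$ has a unique critical point $y_c(t,x)$. The critical value $u_c(t,x)$ is $C^1$, and its derivatives are those of $u$ at $y_c$. The viscous term vanishes at $y_c$, so
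$$\pt u_c+u_c\px u_c+p_x=0 .$$
Let $s:=|u-u_c|$, so that $s\asymp(y-y_c)^2\asymp\om^2$. With $D_t=\pt+u\px+v\py$, we find for both maxima and minima
$$D_ts=n|\om|^{n-1}|u_{yy}|-s\,\px u_c\ge cs^{(n-1)/2}-Cs .$$
Take a nonzero smooth function $\phi(t,x)\ge0$ with small compact support in $t>0$. For small $\ep$, the function $\phi\,(\ep-s)_+$ is compactly supported in the box. By incompressibility, its derivative $D_t$ has zero integral. Therefore
$$c\ep^{n/2}-C\ep^{3/2}\le\iiint_{\{s<\ep\}}\phi\,D_ts=\iiint(\phi_t+u\phi_x)(\ep-s)_+\le C\ep^{3/2}.$$
This is impossible as $\ep\to0$ when $n<3$.\hfill$\square$

\subsection{Proof of Theorem~\ref{inst}}
The growth mechanism is that of \cite{GD}. We detect it through the adjoint equation, which becomes local when the velocity is used as a variable. We drop the superscript of $u^s$ and $\om^s$.

By a weak solution of \eqref{lin} we mean a function $f$, weakly continuous in time with values in $L^2(0,\pi)$, that satisfies \eqref{lin} with all derivatives moved onto the test function. The test functions $g$ are Lipschitz, vanish near $y=0$ and $y=\pi$, and have $|\om|^{n-1}g_y$ Lipschitz in $y$. Such solutions exist for each $\xi$: add $\ep f_{yy}$ on the half-line, use the energy estimate with weight $e^{-y}$, and let $\ep\to0$.

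\emph{Step 1. The shear flow.} On $(-\pi/2,\pi/2)$, the function $\om\ge0$ solves $\om_t=(\om^n)_{yy}$ with zero boundary values and initial value $\cos y$. It extends oddly across the endpoints. Let $\tau=|\om|^{n-1}\om$ and $z=\pi/2-y$.

By \cite{AP}, there is a finite $T^*$ after which $\tau$ is comparable to the distance to the endpoints. By \cite[Theorems 1.1 and 1.3]{JRX}, all time derivatives of $\tau$ are bounded in $C^{2+1/n}([-\pi/2,\pi/2])$, locally uniformly in $t>T^*$. In particular $\kappa(t):=\tau_z|_{z=0}$ is smooth and positive.

If $n<3$, then $T^*=0$. Indeed, let $\tilde\om$ solve the Dirichlet problem on $0<z<1$ with initial value $z/2$, and let $\tilde T$ be its waiting time. By comparison, $\om\ge\ep\,\tilde\om(\ep^{n-3}t,z/\ep)$ for $0<z<\ep$. So $\tau\ge c(t)z$ near $z=0$ once $t>\ep^{3-n}\tilde T$, and $\ep$ is arbitrary. Interior positivity and the upper bound hold for all $t>0$; see \cite{Vaz}.

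On $[t_1,t_2]$, the function $G=\tau/z$ is positive for $0\le z\le\pi/2$ and has bounded time derivatives of all orders. It satisfies $(zG)_{zz}=z^{1/n}\pt G^{1/n}$. Each double integration of this equation yields one more term of an expansion in powers of $z^{1+1/n}$. By induction, $G$ and $\tau_z$ have such expansions to every order, with coefficients smooth in $t$, and these may be differentiated in $t$.

Let $u_c(t)=u(t,\pi/2)$, so that $u_c'=-\kappa$, and let $s=u_c-u$. For $z>0$, the function $s=\int_0^z\om$ has an expansion of the same kind, starting with a positive multiple of $z^{1+1/n}$. By symmetry about $\pi/2$, the quantity $E:=n|\om|^{n+1}$ is a function of $(t,s)$ on $0<y<\pi$, and $E_s=-(n+1)\tau_y$. Consequently, as $s\to0$,
\begin{equation}\label{Eexp}
E\sim\sum_{j\ge1}E_j(t)s^j,\qquad E_s\sim\sum_{j\ge1}jE_j(t)s^{j-1},\qquad E_1=(n+1)\kappa,
\end{equation}
with smooth coefficients $E_j$.

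\emph{Step 2. The adjoint equation.} Let $\phi(t,s)$ be smooth and supported in $s\le s_0<\min_{[t_1,t_2]}u_c$. We test \eqref{lin} with $g=\phi_s$. Since $s_y=-\om$ and $s_t=-\kappa-\tau_y$,
$$g_t+\py(n|\om|^{n-1}g_y)=\partial_s(\phi_t-\kappa\phi_s+E\phi_{ss}).$$
Also $\om g=-\py\phi$, so the nonlocal term can be integrated by parts. We obtain
\begin{equation}\label{dual}
\frac d{dt}\int_0^\pi f\phi_s\,dy=\int_0^\pi f\,\partial_s\big(\mathcal M\phi-i\xi u_c\phi\big)\,dy,\qquad \mathcal M:=\pt-\kappa\partial_s+E\partial_s^2+i\xi s .
\end{equation}

\emph{Step 3. Approximate modes.} Put $h=\xi^{-1/2}$ and $\sigma=s/h$. By \eqref{Eexp},
$$h\mathcal M\sim\mathcal L+h\pt+\sum_{j\ge2}h^{j-1}E_j\sigma^j\partial_\sigma^2,\qquad \mathcal L:=E_1\sigma\partial_\sigma^2-\kappa\partial_\sigma+i\sigma .$$
Let $\mu=e^{-i\pi/4}E_1^{-1/2}$. For a polynomial $P(\sigma)$,
$$(\mathcal L-\kappa\mu)\big(Pe^{-\mu\sigma}\big)=\big[E_1\sigma P''-(2E_1\mu\sigma+\kappa)P'\big]e^{-\mu\sigma}.$$
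The operator in brackets maps $\sigma^j$ to $-2jE_1\mu\sigma^j$ plus terms of lower degree. So every polynomial lies in its range, up to an additive constant.

Given $N$, we can therefore solve successively for polynomials $P_j$ and numbers $\Lambda_j$, smooth in $t$, such that
$$\Xi=\Big(1+\sum_{j=1}^Nh^jP_j\Big)e^{-\mu\sigma},\qquad \Lambda=\kappa\mu+\sum_{j=1}^Nh^j\Lambda_j$$
satisfy $h\mathcal M\Xi=\Lambda\Xi+O(h^{N+1})$. The same bound holds for the $\sigma$-derivative of the error. At order $h^j$, the number $\Lambda_j$ is chosen to remove the additive constant.

Take $\phi=h\zeta(s)\Xi(t,s/h)$ in \eqref{dual}, where $\zeta$ is a cutoff equal to $1$ near $s=0$. The errors caused by $\zeta$ are exponentially small. Thus $\mathcal I(t):=\int_0^\pi f_\xi\phi_s\,dy$ satisfies
$$\mathcal I'=\big(h^{-1}\Lambda-i\xi u_c\big)\mathcal I+O(h^N)\|f_\xi\|_{L^2(0,\pi)},\qquad \operatorname{Re}\Lambda=\sqrt{\frac{\kappa}{2(n+1)}}+O(h)\ge c .$$
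Since $\int_\R e^{-\mu|z|^{1+1/n}}dz\ne0$, rescaling $z$ gives $|\mathcal I(t_1)|\ge ch^{n/(n+1)}\ge ch$ for small $h$.

Suppose that $\sup_t\|f_\xi\|_{L^2(0,\pi)}\le C\xi^{N_0}$ for some integer $N_0\geq0$, along a sequence $\xi\to\infty$. With $N=2N_0+2$, Duhamel's formula gives
$$|\mathcal I(t_2)|\ge e^{c(t_2-t_1)/h}\,(ch-Ch^2).$$
This contradicts $|\mathcal I(t_2)|\le C\xi^{N_0}$, and the theorem is proved.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AWXY} R. Alexandre, Y. G. Wang, C. J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, {\it J. Amer. Math. Soc.}, {\bf 28} (2015), 745--784.

\bibitem{ACK} D. G. Aronson, L. A. Caffarelli and S. Kamin, How an initially stationary interface begins to move in porous medium flow, {\it SIAM J. Math. Anal.}, {\bf 14} (1983), 639--658.

\bibitem{AP} D. G. Aronson and L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, {\it J. Differential Equations}, {\bf 39} (1981), 378--412.

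\bibitem{BSC} R. R. Bulatova, V. N. Samokhin and G. A. Chechkin, On an unsteady boundary layer of a viscous rheologically complex fluid, {\it Trudy Mat. Inst. Steklova}, {\bf 310} (2020), 40--77.

\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, {\it Ann. PDE}, {\bf 5} (2019), Paper No. 8.

\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, {\it J. Amer. Math. Soc.}, {\bf 23} (2010), 591--609.

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Well-posedness for the Prandtl system without analyticity or monotonicity, {\it Ann. Sci. \'Ec. Norm. Sup\'er.}, {\bf 48} (2015), 1273--1325.

\bibitem{GN} Y. Guo and T. Nguyen, A note on Prandtl boundary layers, {\it Comm. Pure Appl. Math.}, {\bf 64} (2011), 1416--1438.

\bibitem{GMS} M. E. Gurtin, R. C. MacCamy and E. A. Socolovsky, A coordinate transformation for the porous media equation that renders the free boundary stationary, {\it Quart. Appl. Math.}, {\bf 42} (1984), 345--357.

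\bibitem{HH} L. Hong and J. K. Hunter, Singularity formation and instability in the unsteady inviscid and viscous Prandtl equations, {\it Commun. Math. Sci.}, {\bf 1} (2003), 293--316.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134 (2026).

\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, Optimal regularity and fine asymptotics for the porous medium equation in bounded domains, {\it J. Reine Angew. Math.} (2024); arXiv:2211.06124.

\bibitem{KMVW} I. Kukavica, N. Masmoudi, V. Vicol and T. K. Wong, On the local well-posedness of the Prandtl and hydrostatic Euler equations with multiple monotonicity regions, {\it SIAM J. Math. Anal.}, {\bf 46} (2014), 3865--3890.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

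\bibitem{LXY} C. J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, {\it Comm. Pure Appl. Math.}, {\bf 72} (2019), 63--121.

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, {\it Comm. Pure Appl. Math.}, {\bf 68} (2015), 1683--1741.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, {\it Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, New York, 1973.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, {\it Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{RW} M. Renardy and X. Wang, Well-posedness of boundary layer equations for time-dependent flow of non-Newtonian fluids, arXiv:1202.0685 (2012).

\bibitem{Said} E. M. Said, {\it Sur des propri\'et\'es de certains mod\`eles en m\'ecanique des fluides pr\`es d'une surface}, thesis, Normandie Universit\'e, 2022.

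\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. I, {\it Comm. Math. Phys.}, {\bf 192} (1998), 433--461.

\bibitem{VS} L. L. van Dommelen and S. F. Shen, The spontaneous generation of the singularity in a separating laminar boundary layer, {\it J. Comput. Phys.}, {\bf 38} (1980), 125--140.

\bibitem{Vaz} J. L. V\'azquez, {\it The Porous Medium Equation: Mathematical Theory}, Oxford University Press, Oxford, 2007.

\bibitem{WT} Z. Wu and Z. Tan, Local well-posedness of the boundary layer for a pseudo-plastic fluid by energy methods, arXiv:2608.05693 (2026).

\bibitem{XZ} Z. Xin and L. Zhang, On the global existence of solutions to the Prandtl's system, {\it Adv. Math.}, {\bf 181} (2004), 88--133.

\bibitem{ZW} M. Zhang and Z. Wu, Local well-posedness of the unsteady boundary layer system for dilatant power-law fluids, arXiv:2609.06944 (2026).

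\bibitem{ZhW} S. Y. Zhu and Y. G. Wang, Well-posedness of the two-dimensional unsteady Prandtl system in Sobolev space with degenerate critical points, arXiv:2609.10936 (2026).
\end{thebibliography}
\end{document}
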